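\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof}}{\hfill$\square$\vspace{0.4cm}}
\newcommand{\vip}{\vskip0.15cm}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbf{0}}
\newcommand{\indiq}{\mathbf{1}}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}
\newtheorem{gc}[theo]{\indent Graphical construction}
\numberwithin{equation}{section}

\begin{document}

\title{On the equilibrium of the one-dimensional avalanche process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the avalanche process on $\zz$, sites fill at rate $1$, and every
occupied site empties its whole cluster at rate $1$. Bressaud and Fournier
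proved that this process has exactly one invariant distribution, which attracts
all initial conditions exponentially fast, is exponentially mixing in space,
and can be sampled exactly. We give a short self-contained proof of these four
facts. It relies on a backward contour with only two kinds of jumps, whose
drift can be read from a table with three lines.
\end{abstract}

\section{Notation and main result}\label{intro}

Attach to the sites of $\zz$ independent Poisson clocks with rate $1$. Each site
is vacant (state $0$) or occupied (state $1$), and a {\it cluster} is a maximal
interval of occupied sites. If the clock of a vacant site rings, this site is
filled. If the clock of an occupied site rings, its whole cluster is emptied.
These rules define the {\it avalanche process}, on the space $E$ of all
$\eta\in\{0,1\}^\zz$ having no infinite cluster. Its construction is recalled in
Section \ref{bernoulli}.

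We write $\Pi^\varphi_t$ for the law at time $t$ of the process started from
$\varphi\in E$, and $\bZ$ for the empty configuration. The marginal on
$A\subset\zz$ of a law $\mu$ is $\mu_A$, and
$|\mu-\nu|_{TV}=\sup_G|\mu(G)-\nu(G)|$. Intervals of sites are intervals of
$\zz$. The finite constant $C$ may change from line to line.

Our goal is the following result, which is Theorem 1.1 of Bressaud-Fournier
\cite{bf}.

\begin{theo}\label{main}
(a) There is exactly one probability measure $\Pi$ on $E$ which is invariant for
the avalanche process.

(b) There are $C,\alpha>0$ such that, whatever $t\geq0$ and $l\geq0$,
\begin{equation}\label{trend}
\sup_{\varphi\in E}\big|(\Pi^\varphi_t)_{[-l,l]}-\Pi_{[-l,l]}\big|_{TV}
\leq C(1+l)e^{-\alpha t}.
\end{equation}

(c) For each $l\geq0$, the explicit algorithm of Appendix \ref{algo} stops a.s.,
and its output has exactly the law $\Pi_{[-l,l]}$.

(d) There are $C>0$ and $q\in(0,1)$ such that, whatever $k\in\zz$ and $n\geq1$,
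\begin{equation}\label{mix}
\big|\Pi_{(-\infty,k]\cup[k+n,\infty)}
-\Pi_{(-\infty,k]}\otimes\Pi_{[k+n,\infty)}\big|_{TV}\leq Cq^n.
\end{equation}
\end{theo}

The avalanche process is the case $\lambda=1$ of the forest-fire model of
Drossel-Schwabl \cite{ds}, where trees grow at rate $1$ and are ignited at rate
$\lambda$. Such systems are neither monotone nor Feller. Invariant
distributions were shown to exist for all $\lambda>0$ by Brouwer-Pennanen
\cite{bp} on $\zz$ and by Stahl \cite{stahl} on $\zz^d$; see \cite{bf2} for a
survey. The only earlier proof of Theorem \ref{main} that we know of is the
original one.

\vip

We keep the general plan of \cite{bf}. The avalanche process is dominated by a
system of independent sites, time is reversed as in Propp-Wilson \cite{pw}, and
the region which influences a given site is enclosed between two contours. The
idea that the sites beyond a contour are occupied with probability at most $1/2$
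also comes from \cite{bf}.

The hard part is to show that the contours meet quickly. In \cite{bf}, this
requires an auxiliary coupling of contours, a renewal scheme, a description of
the conditional law of the sites that the contour has crossed, and the
evaluation of several series and integrals, which end with the bound
$7/5-\pi/2<0$ on a mean increment. We avoid all of this by means of three
changes.

(i) We use a different contour. It sits on an occupied site of the dominating
system and retreats at {\it every} mark of this site. When a possible avalanche
forces it to advance, it stops at the origin of this avalanche, instead of
going on to the end of the cluster.

(ii) The path of this contour does not change if a site on its right is made
vacant. This deterministic fact (Lemma \ref{dom}) replaces the renewal scheme
and the computation of conditional laws. It shows that the contour advances at
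rate $1$ by at most $2$ on average, while it retreats at rate $2$ by at least
$1$.

(iii) The drift is thus at most $0$. It becomes negative once the position is
corrected by $1/3$ according to the state of one neighbour (Lemma \ref{drift}).

\vip

Correcting the position of an edge by a local term is a known device: see
Ziezold-Grillenberger \cite{zg} for the contact process, and Casse \cite{casse}
and Casse-Marcovici-Poutrel \cite{cmp} for the ergodicity of probabilistic
cellular automata. Backward sets of influence are also central in
Ferrari-Fern\'andez-Garcia \cite{ffg} and Lubetzky-Sly \cite{ls}. No result of
the cited papers is used below.

\vip

Section \ref{bernoulli} builds all the processes from a single family of Poisson
marks. In Section \ref{contours}, we define the contours and show that they
allow one to forget the initial condition. They are estimated in Section
\ref{estimates}, and Theorem \ref{main} is deduced in Section \ref{conclusion}.
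Appendix \ref{algo} contains the algorithm.

\section{The marks and the Bernoulli process}\label{bernoulli}

Above each site, we place a Poisson process on $\rr$ with rate $2$, whose points
are called {\it marks}. Each mark is a {\it birth mark} (label $1$) or a
{\it death mark} (label $0$) according to a fair coin. All these objects are
independent. A.s., no two marks are simultaneous and there is no mark at time
$0$.

\begin{gc}\label{graph}
Let $\Lambda$ be a finite interval, $s\in\rr$ and $\varphi\in\{0,1\}^\zz$. The
process $(\eta^{\Lambda,s,\varphi}_t)_{t\geq s}$ starts from
$\varphi\indiq_\Lambda$ and reads the marks of $\Lambda\times(s,\infty)$ in
chronological order:

a birth mark at $y$ makes $y$ occupied, if it is not already;

a death mark at $y$ empties the cluster containing $y$, if there is one.
\end{gc}

A vacant site is filled at rate $1$ and an occupied site empties its cluster at
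rate $1$, so this is the avalanche process in $\Lambda$.

If two sites $a<b$ are vacant at time $s$ and have no mark in $(s,t]$, they
{\it isolate} $[a,b]$: the evolution in $[a,b]$ during $[s,t]$ depends only on
the initial state and on the marks in $[a,b]$. For $\varphi\in E$, there are
a.s.\ such sites arbitrarily far on both sides. Hence
$\eta^{\Lambda,s,\varphi}_t(i)$ is eventually constant as $\Lambda\uparrow\zz$.
The limit $\eta^{s,\varphi}_t$ is the avalanche process on $\zz$, and has the
law $\Pi^\varphi_{t-s}$.

\vip

We now look into the past, and call {\it depth} $t$ the time $-t$. For $t\geq0$
and $i\in\zz$, set
\begin{equation}
\zeta_t(i)=\hbox{label of the last mark at $i$ strictly before time $-t$}.
\end{equation}
This is the {\it Bernoulli process}. It is right-continuous in $t$, and has the
following three properties.

\vip

(B1) The $\zeta_t(i)$, $i\in\zz$, are i.i.d.\ fair bits, independent of the marks
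of depth in $[0,t]$. Together with these marks, they determine
$(\zeta_s)_{s\leq t}$.

(B2) As the depth increases, the sites evolve independently. Each one meets marks
at rate $2$. A mark at $y$ of depth $t$ has the label $\zeta_{t-}(y)$, and
$\zeta_t(y)$ is then a new fair bit. In particular, $\zeta(y)$ flips at rate $1$.

(B3) If $i$ has a mark of depth in $(t,T)$, then for all $\Lambda$ and $\varphi$,
\begin{equation}\label{below}
\eta^{\Lambda,-T,\varphi}_{(-t)-}(i)\leq\zeta_t(i).
\end{equation}

The first two hold because labels are i.i.d.\ and independent of the times of the
marks. The third holds because a site is vacant from a death mark until its next
birth mark.

\section{The contour processes}\label{contours}

A.s., for every $T$ and for both values $0$ and $1$, there are sites arbitrarily
far on both sides where $\zeta$ keeps this value during $[0,T]$. All the maxima
and minima below are thus attained.

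\begin{defin}\label{defcontour}
The right contour $(R_t)_{t\geq0}$ starts from
$R_0=\max\{x\leq0:\zeta_0(x)=1\}$ and moves only according to the two following
rules.

{\rm Retreat.} If the site $R_{t-}$ has a mark of depth $t$, then
$$R_t=\max\{x<R_{t-}:\zeta_t(x)=1\}.$$

{\rm Advance.} If a site $y>R_{t-}$ has a death mark of depth $t$, and if
$\zeta_t=1$ on $(R_{t-},y]$, then $R_t=y$.

\vip

The left contour $(L_t)_{t\geq0}$ is given by the mirror rules. The {\rm walls}
and the {\rm crossing depth} are
\begin{gather*}
W^+_t=\min\{x>R_t:\zeta_t(x)=0\},\qquad W^-_t=\max\{x<L_t:\zeta_t(x)=0\},\\
\rho=\inf\{t\geq0:R_t<L_t\}.
\end{gather*}
\end{defin}

By (B2), retreats occur at rate $2$. An advance occurs exactly when $\zeta$ flips
to $1$ at the site $W^+_{t-}$, hence at rate $1$, and it brings $R$ to this site.
So $R$ is well-defined for all $t$. We always have
$\zeta_t(R_t)=\zeta_t(L_t)=1$, so that retreats are caused by birth marks only.

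\vip

For an integer $n\geq1$, let $\Omega_n$ be the event that
\begin{equation}\label{good}
\left\{\begin{array}{l}
\hbox{every site of $[-n,n]$ has a mark of depth in $(n,2n)$},\\
\rho\leq n,\quad\hbox{and}\quad -n\leq W^-_t<W^+_t\leq n\ \hbox{ for all }t<\rho.
\end{array}\right.
\end{equation}

\begin{prop}\label{forget}
On $\Omega_n$, the value $\eta^{\Lambda,-T,\varphi}_0(0)$ is the same for all
finite intervals $\Lambda\supset[-n,n]$, all $T\geq2n$ and all
$\varphi\in\{0,1\}^\zz$.
\end{prop}

\begin{proof}
Take two such processes $\eta,\eta'$, living in $\Lambda,\Lambda'$. For
$t\in[0,\rho]$, put $\xi_t=\eta_{(-t)-}$ and $\xi'_t=\eta'_{(-t)-}$. A mark of
depth $t$ thus turns $\xi_t$ into $\xi_{t-}$. By (\ref{below}), both $\xi_t$ and
$\xi'_t$ vanish at each zero of $\zeta_t$ in $[-n,n]$.

If $\zeta_0(0)=0$, this already gives the result. Otherwise, the interval
$I_t=[L_t,R_t]$ satisfies $I_0=\{0\}$ and $I_\rho=\emptyset$, and it suffices to
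prove that
$$\xi_t=\xi'_t\ \hbox{ on } I_t,\qquad t\in[0,\rho].$$
This is trivial for $t=\rho$. By (\ref{good}), $I$, $\xi$ and $\xi'$ change only
at the finitely many marks of $\Lambda\cup\Lambda'$ with depth in $(0,\rho]$. We
go through these marks by decreasing depth. Consider one of them, with site $y$
and depth $t$, and assume that $\xi_t=\xi_t'$ on $I_t$. We check that
$\xi_{t-}=\xi'_{t-}$ on $I_{t-}$.

\vip

{\bf Case 1: a birth mark.} If $y\in I_{t-}$, it becomes occupied in both
processes. The other sites are not modified. Each $x\in I_{t-}\setminus\{y\}$
either belongs to $I_t$, or has been jumped over in a retreat. In the latter case
$\zeta_t(x)=0$, so that $x$ is vacant in both processes.

\vip

{\bf Case 2: a death mark.} There is no retreat, so $I_{t-}\subset I_t$ and
$t<\rho$. A site $x\in I_{t-}$ is emptied if and only if all the sites from $x$
to $y$, both included, are occupied. If $y\in I_t$, this condition is the same
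for the two processes. If not, say $y>R_t$, then $R$ has not advanced, which
means that $\zeta_t$ has a zero in $(R_t,y]$. Thus $W^+_t\leq y$. The site
$W^+_t$ lies in $[-n,n]$, so it is vacant in both processes, and the mark has no
effect on $I_t$.
\end{proof}

\section{Estimates for the contours}\label{estimates}

The only quantitative input that we need is the following.

\begin{prop}\label{tail}
There are $C,\beta>0$ such that $P[\Omega_n^c]\leq Ce^{-\beta n}$ for all
$n\geq1$.
\end{prop}

We prove it after two lemmas on the right contour. Let $\cH_t$ be the
$\sigma$-field generated by $(R_s)_{s\leq t}$ and $\zeta_t(R_t-1)$.

\begin{lem}\label{dom}
For all $t\geq0$ and all finite sets $A\subset\{1,2,\dots\}$,
$$P\big[\zeta_t(R_t+k)=1\hbox{ for all }k\in A\,\big|\,\cH_t\big]\leq2^{-|A|}.$$
\end{lem}

\begin{proof}
Freeze the marks of depth in $[0,t]$. By (B1), the path $(R_s)_{s\leq t}$ is then
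a function of the i.i.d.\ fair bits $\zeta_t(i)$, $i\in\zz$.

\vip

{\bf Step 1.} We claim that if $y>R_t$ and $\zeta_t(y)=1$, then replacing the bit
$\zeta_t(y)$ by $0$ does not modify $(R_s)_{s\leq t}$.

Let $u$ be the largest depth in $[0,t]$ of a mark at $y$, with $u=0$ if there is
none. The replacement only affects the values $\zeta_s(y)$, $s\in[u,t]$, which
were all equal to $1$. During $(u,t]$, the original contour cannot jump over $y$
in a retreat, since $\zeta(y)=1$. Nor can it retreat from $y$, since $y$ has no
mark. As $R_t<y$, we conclude that $R_s<y$ for all $s\in[u,t]$.

Hence we have only turned some ones into zeros, at points $(y,s)$ with $y>R_s$.
Now look at Definition \ref{defcontour}. The initial position and the target of a
retreat are given by the rightmost $1$ of a half-line. This $1$ is at the site
$R_s$, so it is kept, and no $1$ is added. An advance at depth $s$ requires only
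ones at sites $\leq R_s$, which are kept. Finally, removing ones cannot cause a
new advance. The claim follows by induction on the jumps.

\vip

{\bf Step 2.} Let $x\in\zz$ and let $F\in\cH_t$ be contained in $\{R_t=x\}$.
Freeze also the bits $\zeta_t(i)$, $i\notin x+A$. If $F$ occurs when the $|A|$
remaining bits equal $1$, then by Step 1 it occurs for each of their $2^{|A|}$
equally likely values. Thus
$P[F,\ \zeta_t=1\hbox{ on }x+A]\leq2^{-|A|}P[F]$, and we sum over $x$.
\end{proof}

\begin{lem}\label{drift}
There are $\theta\in(0,\ln2)$ and $c>0$ such that
$E[e^{\theta R_t}]\leq2e^{-ct}$ for all $t\geq0$.
\end{lem}

\begin{proof}
Let $K_t=W^+_t-R_t$ be the length of a possible advance. Lemma \ref{dom} gives
$P[K_t>k\,|\,\cH_t]\leq2^{-k}$ for $k\geq0$, so that for $\theta\in[0,\ln2)$,
\begin{equation}\label{geom}
E[e^{\theta K_t}\,|\,\cH_t]\leq m(\theta):=\sum_{k\geq1}2^{-k}e^{\theta k}.
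\end{equation}
Note that $m(0)=1$ and $m'(0)=2$. We introduce the corrected position
$$X_t=R_t-\tfrac13\indiq_{\{\zeta_t(R_t-1)=0\}}.$$
Only three kinds of events modify $X$. Since $X\leq R$ after each of them, and
since a retreat has length at least $2$ when $\zeta(R-1)=0$, the increments of
$X$ are bounded from above as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
event & rate & if $\zeta(R-1)=1$ & if $\zeta(R-1)=0$\\ \hline
retreat & $2$ & $-1$ & $-5/3$\\
advance & $1$ & $K$ & $K+1/3$\\
flip of $\zeta(R-1)$ & $1$ & $-1/3$ & $1/3$
\end{tabular}
\end{center}
To the last two columns, we associate the functions
\begin{align*}
\psi_1(\theta)&=2e^{-\theta}+m(\theta)+e^{-\theta/3}-4,\\
\psi_0(\theta)&=2e^{-5\theta/3}+e^{\theta/3}m(\theta)+e^{\theta/3}-4.
\end{align*}
Both vanish at $0$, and
\begin{equation}\label{slopes}
\psi_1'(0)=-2+2-\tfrac13=-\tfrac13,\qquad
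\psi_0'(0)=-\tfrac{10}3+\tfrac73+\tfrac13=-\tfrac23.
\end{equation}
We can thus fix $\theta\in(0,\ln2)$ and $c>0$ with $\psi_0(\theta)\leq-c$ and
$\psi_1(\theta)\leq-c$.

For $N\geq0$, set $M_t=e^{\theta X_t}\indiq_{\{\sup_{s\leq t}R_s\leq N\}}$. This
process is bounded and jumps at rate at most $4$, so $t\mapsto E[M_t]$ is
Lipschitz. Moreover $M_t$ is $\cH_t$-measurable, and the indicator can only
decrease. We apply Dynkin's formula, bound the jumps with the table, and then
condition on $\cH_t$ to use (\ref{geom}). This yields, for a.e.\ $t$,
$$\frac{d}{dt}E[M_t]\leq E\big[M_t\,\psi_{\zeta_t(R_t-1)}(\theta)\big]
\leq-cE[M_t].$$
Since $M_0\leq1$, we get $E[M_t]\leq e^{-ct}$. We let $N\to\infty$ and use
$e^{\theta R_t}\leq2e^{\theta X_t}$.
\end{proof}

\begin{proof} {\bf of Proposition \ref{tail}.}
We treat in turn the three conditions of (\ref{good}).

\vip

{\bf Step 1.} The probability that some site of $[-n,n]$ has no mark of depth in
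$(n,2n)$ is at most $(2n+1)e^{-2n}$.

\vip

{\bf Step 2.} If $\rho>n$, then $R_n\geq0$ or $L_n\leq0$. By symmetry and Lemma
\ref{drift}, $P[\rho>n]\leq2P[R_n\geq0]\leq4e^{-cn}$.

\vip

{\bf Step 3.} The wall $W^+$ can move to the right only when $\zeta$ flips to $1$
at the wall, which happens at rate $1$. It then goes to $W'_{t-}$, where $W'_t$
denotes the second zero of $\zeta_t$ on the right of $R_t$.

If $W'_t-R_t>k$, then at least $k-1$ of the $k$ sites following $R_t$ carry a
$1$. Lemma \ref{dom} thus gives $P[W'_t-R_t>k\,|\,\cH_t]\leq k2^{1-k}$ for
$k\geq1$. As $\theta<\ln2$, we deduce that
$$E[e^{\theta W'_t}]\leq CE[e^{\theta R_t}]\leq Ce^{-ct}.$$
Also, $W^+_0>n$ requires $\zeta_0=1$ on $[1,n]$. Counting in expectation the
advances which leave the wall beyond $n$, we find
$$P\Big[\sup_{t\geq0}W^+_t>n\Big]\leq2^{-n}+\int_0^\infty P[W'_t>n]\,dt
\leq Ce^{-\theta n}.$$
The same bound holds for $-W^-$.
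\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\begin{proof} {\bf of Theorem \ref{main}.}

{\bf Step 1.} We first define $\Pi$. Let $\Omega_n(i)$ be the event $\Omega_n$
translated to the site $i$, and let $D_i$ be the smallest $n\geq1$ for which it
occurs. By Proposition \ref{tail},
\begin{equation}\label{tailD}
P[D_i>r]\leq Ce^{-\beta r}\qquad\hbox{for all real } r\geq0.
\end{equation}
By Proposition \ref{forget}, there is a random bit $\eta^*(i)$, depending only on
the marks at negative times, such that
\begin{equation}\label{key}
\eta^{\Lambda,-T,\varphi}_0(i)=\eta^*(i)\quad\hbox{whenever }
\Lambda\supset[i-D_i,i+D_i]\hbox{ and }T\geq2D_i,
\end{equation}
for every $\varphi$. Letting $\Lambda\uparrow\zz$, we get, for each $\varphi\in E$
and $T\geq0$,
\begin{equation}\label{keyZ}
\eta^{-T,\varphi}_0(i)=\eta^*(i)\quad\hbox{a.s.\ on }\{2D_i\leq T\}.
\end{equation}
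By (\ref{below}), $\eta^*\leq\zeta_0$, so that $\eta^*\in E$ a.s. We call $\Pi$
its law.

\vip

{\bf Step 2.} We prove (b). Since $\eta^{-t,\varphi}_0$ has the law
$\Pi^\varphi_t$, (\ref{keyZ}) and (\ref{tailD}) show that the left-hand side of
(\ref{trend}) is at most
$$\sum_{|i|\leq l}P[D_i>t/2]\leq C(2l+1)e^{-\beta t/2}.$$

\vip

{\bf Step 3.} We prove (a). Integrating (\ref{trend}) in $\varphi$ against an
invariant distribution and letting $t\to\infty$, we see that this distribution
must be $\Pi$.

To check that $\Pi$ is invariant, fix $t>0$ and $l\geq0$. As $\eta^*\in E$ is
independent of the marks at positive times, there are a.s.\ two sites $a<-l$ and
$b>l$ which are vacant in $\eta^*$ and have no mark in $(0,t]$. By (\ref{keyZ}),
$\eta^{-T,\bZ}_0=\eta^*$ on $[a,b]$ for all large integers $T$. The sites $a$ and
$b$ then isolate $[a,b]$ during $[0,t]$, so that
$$\eta^{-T,\bZ}_t=\eta^{0,\eta^*}_t\quad\hbox{on }[-l,l]$$
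for all large $T$. The left-hand side has the law $(\Pi^\bZ_{T+t})_{[-l,l]}$,
which tends to $\Pi_{[-l,l]}$ by Step 2. Since $l$ is arbitrary,
$\eta^{0,\eta^*}_t$ has the law $\Pi$.

\vip

{\bf Step 4.} Point (c) follows from (\ref{tailD}) and (\ref{key}), as checked in
Appendix \ref{algo}.

\vip

{\bf Step 5.} We prove (d). Put $h=\lfloor(n-1)/2\rfloor$ and
$J=(-\infty,k]\cup[k+n,\infty)$. Let $r_i=h+k-i$ if $i\leq k$, and $r_i=h+i-k-n$
if $i\geq k+n$. For $i\in J$, set
$$\widehat\eta(i)=\eta^{[i-r_i,i+r_i],-2r_i,\bZ}_0(i).$$
The family $(\widehat\eta(i))_{i\leq k}$ uses only the marks at sites $\leq k+h$,
and $(\widehat\eta(i))_{i\geq k+n}$ only those at sites $\geq k+n-h>k+h$. These
two families are therefore independent. By (\ref{key}) and (\ref{tailD}),
$$\varepsilon:=P[\widehat\eta(i)\neq\eta^*(i)\hbox{ for some }i\in J]
\leq2\sum_{r\geq h}P[D_0>r]\leq Ce^{-\beta n/2}.$$
The law of $\widehat\eta$ is within $\varepsilon$ of $\Pi_J$ in total variation.
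It is the product of two laws, which are within $\varepsilon$ of
$\Pi_{(-\infty,k]}$ and $\Pi_{[k+n,\infty)}$ respectively. The left-hand side of
(\ref{mix}) is thus at most $3\varepsilon$, and we may take $q=e^{-\beta/2}$.
\end{proof}

We end with a comment on the forest-fire model, where death marks have rate
$\lambda$ and birth marks still have rate $1$. The Bernoulli process then has
density $p=1/(1+\lambda)$, and flips to $1$ at rate $1$ and to $0$ at rate
$\lambda$. Retreats have rate $1+\lambda$, and Lemma \ref{dom} holds with the
bound $p^{|A|}$, whence $m'(0)=1+1/\lambda$. The slopes (\ref{slopes}) become
$1/\lambda-4\lambda/3$ and $1/\lambda-5\lambda/3$, and elsewhere only constants
change. The same proof thus gives Theorem \ref{main} for every
$\lambda>\sqrt3/2$. An extension to values slightly below $1$ was anticipated in
\cite{bf2}. Our argument does not reach small values of $\lambda$.

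\appendix
\section{The simulation algorithm}\label{algo}

The event $\Omega_n$ can be tested from the finitely many marks of
$[-n,n]\times[-2n,0]$, in the following way. Check the first line of
(\ref{good}). If it holds, these marks give $\zeta_t$ on $[-n,n]$ for all
$t\leq n$. If $\zeta_0(0)=0$, then $\rho=0$ and $\Omega_n$ occurs. Otherwise,
start from $L_0=R_0=0$ and apply Definition \ref{defcontour} mark after mark.
Since $\zeta(L)=\zeta(R)=1$, the contours cross exactly when they stand on the
same site and this site meets a mark. Then $\Omega_n$ occurs if and only if this
happens by depth $n$, and before any wall is found to be outside $[-n,n]$. The
test for $\Omega_n(i)$ is obtained by translation.

\vip

{\bf Algorithm for $\Pi_{[-l,l]}$.}

\vip

{\bf Step 0: Initialization.} Set $n=0$. No site is certified.

\vip

{\bf Step 1: Backward exploration.} Increase $n$ by $1$. Draw the marks in the
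part of $[-l-n,l+n]\times[-2n,0]$ not yet explored, keeping all the earlier
marks. Certify each $i\in[-l,l]$ for which $\Omega_n(i)$ occurs. Repeat this step
until every site of $[-l,l]$ has been certified.

\vip

{\bf Step 2: Forward run.} With these marks, run Graphical construction
\ref{graph} in $[-l-n,l+n]$, from the empty configuration at time $-2n$ up to
time $0$. Return the final states of the sites of $[-l,l]$.

\vip

Step 1 is performed $D=\max_{|i|\leq l}D_i$ times, and
$P[D>n]\leq C(2l+1)e^{-\beta n}$ by (\ref{tailD}). So the algorithm stops a.s. By
(\ref{key}), it returns $(\eta^*(i))_{|i|\leq l}$, whose law is $\Pi_{[-l,l]}$.

\begin{thebibliography}{99}

\bibitem{bf} X. Bressaud, N. Fournier, {\it On the invariant distribution of a
one-dimensional avalanche process}, Ann. Probab. 37 (2009), 48--77;
arXiv:math/0703750.

\bibitem{bf2} X. Bressaud, N. Fournier, {\it One-dimensional general forest fire
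processes}, arXiv:1101.0480.

\bibitem{bp} R. Brouwer, J. Pennanen, {\it The cluster size distribution for a
forest-fire process on $\zz$}, Electron. J. Probab. 11 (2006), 1133--1143.

\bibitem{casse} J. Casse, {\it Ergodicity of some probabilistic cellular automata
with two letters alphabet via random walks}, arXiv:2212.02176.

\bibitem{cmp} J. Casse, I. Marcovici, M. Poutrel, {\it Ergodicity of the
hard-core PCA with a random walk method}, arXiv:2506.18632.

\bibitem{ds} B. Drossel, F. Schwabl, {\it Self-organized critical forest-fire
model}, Phys. Rev. Lett. 69 (1992), 1629--1632.

\bibitem{ffg} P.A. Ferrari, R. Fern\'andez, N.L. Garcia, {\it Perfect simulation
for interacting point processes, loss networks and Ising models}, Stochastic
Process. Appl. 102 (2002), 63--88.

\bibitem{ls} E. Lubetzky, A. Sly, {\it Information percolation and cutoff for the
stochastic Ising model}, J. Amer. Math. Soc. 29 (2016), 729--774.

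\bibitem{pw} J.G. Propp, D.B. Wilson, {\it Exact sampling with coupled Markov
chains and applications to statistical mechanics}, Random Structures Algorithms 9
(1996), 223--252.

\bibitem{stahl} A. Stahl, {\it Existence of a stationary distribution for
multi-dimensional infinite volume forest-fire processes}, arXiv:1203.5533.

\bibitem{zg} H. Ziezold, C. Grillenberger, {\it On the critical infection rate of
the one-dimensional basic contact process: numerical results}, J. Appl. Probab.
25 (1988), 1--8.

\end{thebibliography}

\end{document}
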